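# A Classification of the PP-Wave Limits of Orbifolded $AdS_p\times S^q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the pp-wave limits of $AdS_5\times S^5/\Gamma$, $AdS_4\times S^7/\Gamma$ and $AdS_7\times S^4/\Gamma$, allowing both the finite group $\Gamma$ and the null geodesic to vary with the radius. We give necessary and sufficient conditions for a quotient of the plane wave to arise from the ADE orbifolds, or from groups contained in a maximal torus. For arbitrary $\Gamma$ this determines the limits up to finite covers. At most three directions can be compactified in the $S^5$ case, and compactifying three breaks all supersymmetry. We also find exactly which numbers of supercharges occur. For supersymmetric orbifolds of $AdS_5\times S^5$ they are 12, 16, 20, 24 and 32.

## 1 Introduction

The maximally supersymmetric plane waves of type IIB and eleven-dimensional supergravity are Penrose limits of $AdS_5\times S^5$ and $AdS_{4,7}\times S^{7,4}$. Strings on the IIB wave correspond to a large-charge sector of ${\cal N}=4$ Yang–Mills theory [2, 3]. Once the sphere is replaced by an orbifold, the limit depends on which geodesic is followed.

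Alishahiha and Sheikh-Jabbari [1] found two limits of $AdS_5\times S^5/Z_N$: an orbifold of the wave with 16 supercharges, and the wave itself with 32. They found the same pair for $AdS_4\times S^7/Z_N$, and only the second for $AdS_7\times S^4/Z_N$. Related orbifolds were treated in [4].

More limits appear when the order of the group grows with the radius $R$. Taking $N\sim R^2$ gives a null circle [5], which underlies recent work relating Matrix theory to holography [6]. Michelson [7] studied toroidal compactifications of the wave directly. Bertolini, de Boer, Harmark, Imeroni and Obers [8] used $Z_M$ and $Z_{M_1}\times Z_{M_2}$ orbifolds to obtain a spacelike circle, with or without a null one, and a time-dependent two-torus. Theirs is the most extensive list we know, and they remark that other limits probably exist. Each of these limits comes from a particular choice of geodesic and scaling.

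Here we consider all choices at once and decide which quotients of the wave can be reached.

- For $\Gamma\subset SU(2)$, which includes the orbifolds of [1], there are exactly four kinds of non-collapsed limit. One has a continuous shape parameter.
- For $\Gamma$ in a maximal torus we find all limits. This covers every abelian orbifold of $S^5$ and $S^4$. The limit of any other orbifold is a quotient of one of these by a finite group of bounded order.
- At most $3$, $4$ and $2$ directions are compactified for $S^5$, $S^7$ and $S^4$ respectively. Reaching the bound breaks all supersymmetry.
- Over all finite $\Gamma$, the numbers of supercharges that occur are exactly the following.

| Background | Supercharges in the limit |
|---|---|
| $AdS_5\times S^5/\Gamma$ | 0, 8, 12, 16, 20, 24, 32 |
| $AdS_5\times S^5/\Gamma$, with $\Gamma\subset SU(3)$ | 12, 16, 20, 24, 32 |
| $AdS_4\times S^7/\Gamma$ | 0, 4, 8, 12, 16, 20, 24, 32 |
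| $AdS_7\times S^4/\Gamma$ | 0, 16, 24, 32 |

Our method is to take the limit of the orbifold group itself, in the Chabauty topology on closed subgroups. This topology has been used to study subgroups of the Heisenberg group and limits of Cartan subgroups of $SL(3,\mathbb R)$ [9].

Section 2 defines the limit. Section 3 derives the classification and section 4 counts supersymmetries, with the results spelled out for $S^5$. Section 5 gives the eleven-dimensional results. One explicit construction is left to the Appendix.

## 2 The orbifold geometry near a null geodesic

Let the sphere $S^q$ have radius $R$ and the $AdS$ factor radius $R/\kappa$. For $q=5,7,4$ we have $\kappa=1,2,\frac12$, and the rank of $Spin(q+1)$ is $r=3,4,2$. Put $d=q-1$. An orbifold is specified by a finite group $\Gamma\subset Spin(q+1)$, so its action on fermions is included. The element $-1$ acts as $(-1)^F$.

Null geodesics with momentum along the sphere are all related by isometries [3]. We therefore fix one and vary the embedding of $\Gamma$. It sits at the centre of $AdS$ and follows $Y_0(\theta)=e_1\cos\theta+e_2\sin\theta$ on the unit sphere. Let $W=\mathbb R^d$ be the orthogonal complement of $e_1,e_2$. For global time $t$ and a point $Y$ of the sphere, set

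$$
t=\kappa x^+,\qquad \theta=x^+-\frac{x^-}{R^2},\qquad Y=\rho\,Y_0(\theta)+\frac yR,\qquad \rho=\sqrt{1-y^2/R^2},
$$

with $y\in W$. With the transverse $AdS$ coordinates $\vec x$ scaled in the same way, $R\to\infty$ gives

$$
ds^2=-2dx^+dx^--(\kappa^2\vec x^{\,2}+y^2)(dx^+)^2+d\vec x^{\,2}+dy^2 . \tag{1}
$$

Put $e=(e_1+ie_2)/\sqrt2$, and let a dot denote the complex bilinear product. A generator $X(h,z,B)$ of $so(q+1)$, with $h\in\mathbb R$, $z\in W_{\mathbb C}$ and $B\in so(d)$, acts as

$$
Xe=ihe+z,\qquad Xy=By-(\bar z\cdot y)\,e-(z\cdot y)\,\bar e . \tag{2}
$$

The vector field of $X(c/R^2,z/R,B)$ is then

$$
\delta y=\rho\,b(\theta)+By,\qquad \delta x^-=c+\frac{b'(\theta)\cdot y}{\rho},\qquad b(\theta)=\sqrt2\,{\rm Re}\,(ze^{-i\theta}).
$$

As $R\to\infty$ these fields converge smoothly on compact sets. Their flows give the group $G={\rm Heis}\rtimes Spin(d)$ of isometries of (1), whose element $(c,z,A)$ acts by

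$$
y\to Ay+b(x^+),\qquad x^-\to x^-+c+b'(x^+)\cdot\big(Ay+\tfrac12b(x^+)\big). \tag{3}
$$

We call the elements $(c,z)$ of the Heisenberg group translations. Two translations commute exactly when $\bar z\cdot z'$ is real.

Now take any sequence of radii $R=R_n\to\infty$ and groups $\Gamma_n$. We say that $g_n\in Spin(q+1)$ converges to $(c,z,A)$ if

$$
g_n=\exp X(c_n/R^2,z_n/R,0)\,A_n,\qquad (c_n,z_n,A_n)\to(c,z,A).
$$

By (2), these parameters exist and stay bounded exactly when

$$
|g_ne-e|=O(R^{-1}),\qquad {\rm Im}(\bar e\cdot g_ne)=O(R^{-2}). \tag{4}
$$

Condition (4) also says that $g_n$ moves the points $x^+=0$ and $x^+=\pi/2$ of the geodesic by bounded amounts in the scaled coordinates. So these are all the elements that survive as isometries of the wave.

We write $\Lambda=\lim\Gamma_n$ if every element of $\Lambda\subset G$ is a limit of elements $g_n\in\Gamma_n$, and every accumulation point of such sequences lies in $\Lambda$. Then $\Lambda$ is a closed subgroup, and the pp-wave limit is the quotient of (1) by $\Lambda$. If $\Lambda$ is not discrete, some directions have collapsed. We classify $\Lambda$ up to conjugation.

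For a fixed group and a fixed geodesic, (4) shows that $\Lambda$ is the subgroup fixing the great circle pointwise. This accounts for the limits of [1]. For varying data we need two further remarks.

*Limits of limits.* The closed subsets of $G$ form a compact metrizable space under this convergence. Hence a convergent subsequence always exists, and by a diagonal argument a limit of limit groups is again a limit group.

*Recentring.* Suppose the projection of $e$ onto a subspace $U_n$ is $O(R^{-1})$. Project $e_1,e_2$ onto $U_n^\perp$ and orthonormalize. The new frame is $u_ne$, with $u_n$ obeying (4). Replacing $\Gamma_n$ by $u_n^{-1}\Gamma_nu_n$ only conjugates $\Lambda$. After a further rotation of $W$, we may therefore take $U_n$ to be a fixed subspace of $W$.

## 3 PP-wave limits of $AdS_5\times S^5/\Gamma$

The derivations in this section hold for all three values of $q$.

### 3.1 The ADE orbifolds

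Let $\Gamma_n\subset SU(2)$ act on a subspace $\mathbb C^2\subset\mathbb R^{q+1}$ with projector $P$, and put $w=|Pe|^2$. Every element of $SU(2)$ is $g=e^{\xi I}$, where $I$ is a complex structure on $\mathbb C^2$ and $|\xi|\le\pi$. It satisfies

$$
ge=e+\sin\xi\,Ie+(\cos\xi-1)Pe,\qquad |ge-e|^2=4w\sin^2(\xi/2). \tag{5}
$$

Along a subsequence there are two possibilities.

*1) $R^2w$ is bounded.* Recentring puts $\mathbb C^2$ inside $W$. Then $\Lambda$ is a closed subgroup of $SU(2)$ acting by rotations. It is the ADE group itself if the order is bounded, and otherwise it is one-dimensional.

*2) $R^2w\to\infty$.* By (4) and (5), only elements with $\xi\to0$ survive. For the exceptional groups this leaves the identity. For the binary dihedral groups it removes everything outside the cyclic subgroup.

So consider $Z_N$ generated by $e^{2\pi I/N}$, and write $Ie=i\ell e+\zeta$ with $\zeta\in W_{\mathbb C}$ and $|\zeta|^2=w-\ell^2$. By (5), $e^{\xi I}$ is bounded exactly when $\xi(R^2\ell,R\zeta)$ is, and the two have the same limit. Thus $\Lambda$ is the limit of the integer multiples of

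$$
\frac{2\pi}{N}\,(R^2\ell,\;R\zeta).
$$

If this vector diverges, $\Lambda$ is trivial. If it tends to zero, $\Lambda$ is a line. If it tends to $(c,0)$ with $c\neq0$, we get a null circle.

Finally, suppose it tends to $(c,z)$ with $z\ne0$. Conjugation removes $c$, and a shift of $x^+$ gives

$$
b(x^+)=L\,(\epsilon\cos x^+\,v_1+\sin x^+\,v_2),\qquad 0\le\epsilon\le1, \tag{6}
$$

with $v_1,v_2$ orthonormal. This is a circle of length $L(\epsilon^2\cos^2x^++\sin^2x^+)^{1/2}$.

Every $\epsilon$ occurs. Take an orthonormal basis $f_1,If_1,f_2,If_2$ of $\mathbb C^2$ and a unit vector $f_0$ fixed by the group. The geodesic

$$
e_1=\epsilon f_1+\sqrt{1-\epsilon^2}\,f_0,\qquad e_2=f_2
$$

has $\ell=0$, and it gives (6) with $L=2\pi R/N$.

The non-collapsed limits of ADE orbifolds are therefore **the orbifolded wave, the wave itself, the null circle, and the circles (6)**.

The value $\epsilon=1$ is the constant circle of [7, 8]. For $0<\epsilon<1$ the quotient is smooth and its radius oscillates. For $\epsilon=0$ the geodesic crosses the singular locus, and at $x^+=0$ the identification (3) becomes a null rotation. This is the singularity of the null orbifold, whose relation to boosted $\mathbb C/Z_N$ orbifolds in flat space was discussed in [10].

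### 3.2 Limits of maximal tori

A maximal torus $T_n$ rotates $r$ orthogonal planes, with generators $J_j$ and projectors $P_j$. Its position relative to the geodesic is described by

$$
w_j=|P_je|^2,\qquad w_j\sigma_j=P_je\cdot P_je,\qquad i\ell_j=\bar e\cdot J_je .
$$

Expanding $P_je$ in eigenvectors of $J_j$ shows that $|\sigma_j|\le1$. It also gives $\ell_j=w_j\sqrt{1-|\sigma_j|^2}$, for a suitable sign of $J_j$. For $q=5,7$, the conditions $|e|=1$ and $e\cdot e=0$ become $\sum w_j=1$ and

$$
\sum_jw_j\sigma_j=0 . \tag{7}
$$

For $q=4$ there is a leftover axis, and the only condition is $\sum w_j+|\sum w_j\sigma_j|=1$. Conversely, any such numbers define a unit null vector $e$ and so come from some torus.

Pass to a subsequence on which $R^2w_j\to\infty$ for $j=1,\dots,m$, while $R^2w_j$ is bounded for the other $k=r-m$ planes. Since $\sum w_j\ge\frac12$, we have $m\ge1$. Recentre so that these $k$ planes lie in $W$. This changes the remaining $w_j$ only by factors $1+O(R^{-2})$.

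Let $K\subset Spin(d)$ be the preimage of the rotation group $SO(2)^k$ of these planes. It is a torus if $k\ge1$, and $\{\pm1\}$ if $k=0$. Let $W'\subset W$ be the orthogonal complement of the planes.

Every element of $T_n$ is $e^XA$, with $A\in K$, $X=\sum_{j\le m}\xi_jJ_j$ and $|\xi_j|\le\pi$. Write $X=X(c/R^2,z/R,B)$ and define

$$
u_j=R\sqrt{w_j}\,\xi_j,\qquad \lambda_j=R\sqrt{w_j(1-|\sigma_j|^2)} .
$$

Then $z\in W'_{\mathbb C}$. For two such generators, (2) gives

$$
c=\lambda\cdot u,\qquad \bar z\cdot z'=u\cdot u'-\frac{cc'}{R^2},\qquad z\cdot z'=\sum_j\sigma_ju_ju'_j . \tag{8}
$$

Since $|e^Xe-e|^2=4\sum w_j\sin^2(\xi_j/2)$, the first condition in (4) says that $u$ is bounded. This forces $\xi_j\to0$, and then

$$
{\rm Im}(\bar e\cdot e^Xe)=\sum_j\ell_j\sin\xi_j=c/R^2+o(R^{-2}).
$$

Hence $e^X$ is bounded exactly when $(c,z)$ is, and it has the same limit, with trivial rotation part. We conclude that

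$$
\lim T_n=V\times K, \tag{9}
$$

where the translation group $V\cong\mathbb R^m$ is the limit of the spaces $\{(c,z)\}$. Again there are two possibilities.

*Type I: $|\lambda|\to\infty$.* The choice $u=\lambda/|\lambda|^2$ converges to the null translation $(1,0)$. An orthonormal basis of $\lambda^\perp$ gives $m-1$ further generators $(0,z_\alpha)$, with

$$
\bar z_\alpha\cdot z_\beta=\delta_{\alpha\beta},\qquad z_\alpha\cdot z_\beta=S_{\alpha\beta}. \tag{10}
$$

These products fix the $z_\alpha$ up to $O(W')$. By (8), $S$ is a limit of matrices, in orthonormal bases, of restricted quadratic forms

$$
\sum_{j=1}^m\sigma_ju_j^2\quad\text{on the hyperplane}\quad\sum_{j=1}^m\sqrt{w_j(1-|\sigma_j|^2)}\;u_j=0 . \tag{11}
$$

Let ${\cal S}_m$ be the closure of the set of matrices (11) with $w_j>0$ and $|\sigma_j|<1$, subject to (7) when $q$ is odd. Data with some $|\sigma_j|=1$ are approximated by shrinking all the $\sigma_j$ by a common factor, so $S\in{\cal S}_m$.

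Conversely, holding $w_j,\sigma_j$ fixed as $R\to\infty$ produces (11). Taking limits of limits then produces all of ${\cal S}_m$.

For $m\le3$ this condition is empty: **any $m-1$ independent commuting $z_\alpha\in W'_{\mathbb C}$ are allowed.** Indeed, their real span has a basis obeying (10), and $|z\cdot z|\le|z|^2$ for complex combinations gives $\|S\|\le1$. For $m=2$, any $|S|<1$ is obtained from $\sigma_1=S$, $\sigma_2=-w_1S/w_2$ and $w_1\to0$. The Appendix shows that every $\|S\|\le1$ is obtained for $m=3$.

*Type II: $\lambda$ is bounded.* Since $R^2w_j\to\infty$, each $\sigma_j$ tends to a phase $e^{2i\phi_j}$. In the limit, (8) gives $\bar z_i\cdot z_j=\delta_{ij}$ and $z_i\cdot z_j=e^{2i\phi_j}\delta_{ij}$. Therefore

$$
z_j=e^{i\phi_j}v_j,\qquad j=1,\dots,m, \tag{12}
$$

with $v_j\in W'$ real and orthonormal. Conjugation by a translation removes the $c$-components. For odd $q$, (7) requires

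$$
0\in\text{convex hull of }\{e^{2i\phi_1},\dots,e^{2i\phi_m}\}. \tag{13}
$$

For $q=4$ the phases are free.

Conversely, fixed data with $w_j>0$ and $\sigma_j=e^{2i\phi_j}$ give (12). Suppose (13) can be met only with some weights zero, and say $w_1>0$. Increase $w_2,\dots,w_m$ slightly and readjust the complex number $w_1\sigma_1$ to restore (7). This exhibits (12) as a limit of limits.

For $S^5$ the complete list of groups $V$ is the following.

| $k$ | Type I | Type II |
|---|---|---|
| 2 | the null direction | none |
| 1 | the null direction and any $z\in\mathbb C^2$ | $e^{i\phi}v_1,\ ie^{i\phi}v_2$ |
| 0 | the null direction and any commuting pair in $\mathbb C^4$ | three vectors (12) obeying (13) |

### 3.3 Limits of finite groups

Finite subgroups $\Gamma_n\subset T_n$ converge to closed subgroups of ${\cal A}=V\times K$. We now determine which ones occur.

Identify $V$ with the approximating spaces $\{(c,z)\}$ by linear maps tending to the identity. Then $(X,A)\mapsto e^XA$ defines surjections $p_n:{\cal A}\to T_n$. By section 3.2, their kernels $L_n$ converge to the trivial group, and $\lim\Gamma_n=\lim p_n^{-1}\Gamma_n$.

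We use a theorem of Cornulier [11]: for a locally compact abelian group, taking annihilators is a homeomorphism between its space of closed subgroups and that of its dual. Here the dual is

$$
\hat{\cal A}=\mathbb R^m\times\mathbb Z^k\quad(k\ge1),\qquad \hat{\cal A}=\mathbb R^m\times Z_2\quad(k=0).
$$

The character lattice $L_n^\perp\cong\mathbb Z^r$ of $T_n$ converges to all of $\hat{\cal A}$. Finite subgroups of $T_n$ correspond to rank $r$ subgroups $M_n\subset L_n^\perp$. So we must decide which closed subgroups $M=\Lambda^\perp$ are limits of such $M_n$.

Call elements of $\hat{\cal A}$ independent if their images in $\mathbb R^{m+k}$ are linearly independent. For $k=0$, let $\omega$ be the element of order two. There are four cases.

1. If $M$ has independent generators, complete them to $r$ independent elements by adding very long ones. Move each generator to a nearby point of $L_n^\perp$. Sending the added lengths to infinity shows that $M$ is a limit.

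2. If $M$ has no torsion, it is the sum of a vector space $U$ and a group with generators independent modulo $U$. Replacing $U$ by finer and finer lattices reduces this to case 1.

3. If $\omega\in M$ and $M$ is not discrete, approximate $M\cap\mathbb R^m$ in the same way, but add $\omega$ to one of the short generators. The resulting groups belong to case 1 and converge to $M$.

4. If $\omega\in M$ and $M$ is discrete, $M$ is not a limit. Otherwise there would be $\omega_n\in M_n$ with $\omega_n\to\omega$. As $M_n$ is torsion free, $2\omega_n$ is nonzero and tends to zero. Its multiples would accumulate on a line in $M$.

Case 4 means that $k=0$ and $\Lambda$ is a cocompact subgroup of $V$, with no factor of $(-1)^F$.

It remains to treat groups that do not lie in a torus. Jordan's theorem [12] says that a finite subgroup of $U(D)$ has a normal abelian subgroup of index bounded in terms of $D$. Apply it in a faithful representation of $Spin(q+1)$.

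The squares in this abelian subgroup form a normal subgroup $\Gamma_n^0\subset\Gamma_n$, again of bounded index. It lies in a maximal torus: an abelian subgroup of $SO(q+1)$ decomposes into $SO(2)$ blocks and signs, and squaring removes the signs.

Along a subsequence, $\Gamma_n^0$ converges to a normal subgroup $\Lambda^0\subset\Lambda$. If the index of $\Gamma_n^0$ is at most $j$, then so is that of $\Lambda^0$. Indeed, among $j+1$ convergent sequences, two lie in the same coset for infinitely many $n$. We have proved the following.

> **Classification.** The limits of orbifold groups contained in a maximal torus are, up to conjugation, exactly the closed subgroups of the groups $V\times K$ of types I and II, except that for $k=0$ the cocompact subgroups of $V$ are excluded. For arbitrary finite groups, $\Lambda$ has a normal subgroup of this form whose index is bounded in terms of $q$ alone.

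Abelian subgroups of $Spin(6)=SU(4)$ and $Spin(5)=Sp(2)$ can be diagonalized. So the first statement covers all abelian orbifolds of $S^5$ and $S^4$.

Three restrictions follow for every finite $\Gamma_n$.

- Any two translations in $\Lambda$ commute, because some of their powers do and the Heisenberg commutator is bilinear. The compactification on two non-commuting circles noted in [7] is therefore never such a limit.
- A discrete $\Lambda$ has a finite-index subgroup $\mathbb Z^j$ with $j\le r$. Thus at most $r$ directions are compactified, although the Heisenberg group contains $d+1$ commuting ones.
- If $j=r$, then $k=0$ and $\Lambda^0$ is cocompact. So $\Lambda$ contains a translation accompanied by $(-1)^F$. As we see next, this breaks all supersymmetry.

## 4 Supersymmetry of the limits

The superalgebra of the wave is the contraction of the $AdS\times S$ superalgebra in which the 16 kinematical supercharges are divided by $R$ and the 16 dynamical ones are not rescaled [13].

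Split the complexified supercharges by the sign of their $AdS$ energy. The two halves are complex conjugates. Each consists of copies of the $Spin(q+1)$ representation $\Sigma$, which is ${\bf 4}\oplus\bar{\bf 4}$, ${\bf 8}_s$ or ${\bf 4}$ for $q=5,7,4$.

The generator along the geodesic splits $\Sigma$ into a dynamical part $\psi$ and a kinematical part $\chi$. These are mutually dual spinor representations of $Spin(d)$, of dimension $s=4,4,2$ respectively.

The generator $X(0,z,0)$ acts by Clifford multiplication, with $z$ in one direction between the two parts and $\bar z$ in the other. Only the map from $\psi$ to $\chi$ survives the contraction. In the half where this map involves $z$, we get

$$
(c,z,A):\ (\psi,\chi)\ \mapsto\ (A\psi,\ A\chi+\gamma(z)A\psi),\qquad \gamma(z)^2\propto z\cdot z . \tag{14}
$$

This triangular action was used to count the supersymmetries of quotients in [7, 14]. An element with $A=-1$ has only the eigenvalue $-1$ and so leaves nothing invariant.

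Let $a$ be the dimension of the space of $\chi$ fixed by all rotation parts $A$ in $\Lambda$. Let $a'$ be the dimension of the space of $\psi$ that extend to a $\Lambda$-invariant pair $(\psi,\chi)$. The number of real supercharges is

$$
{\cal Q}=\frac{16}{s}\,(a+a'),\qquad 0\le a'\le a . \tag{15}
$$

The inequality holds because $\psi$ must also be fixed by every $A$.

If $a=s$, all the $A$ are trivial and $a'$ is the dimension of the common kernel of the $\gamma(z)$. For $z\neq0$, the kernel of $\gamma(z)$ has dimension $s/2$ if $z\cdot z=0$, and is zero otherwise. Hence

$$
a=s\quad\Longrightarrow\quad a'=s\ \text{ or }\ a'\le s/2 . \tag{16}
$$

For $S^5$ we have $Spin(4)=SU(2)\times SU(2)$. A nontrivial element of $SU(2)$ fixes no doublet, so $a=0,2$ or $4$. Then (15) and (16) give

$$
{\cal Q}\in\{0,8,12,16,20,24,32\}.
$$

All these values occur.

*${\cal Q}=0,16,24,32$.* The group $\{\pm1\}$ gives $0$, and the wave and its null circle give $32$. The circles (6) give $24$ for $\epsilon=1$, where $z$ is null, and $16$ for $\epsilon<1$.

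*${\cal Q}=20$.* Take the diagonal $Z_N\times Z_N\subset SU(3)$ with $N\propto R$, and the geodesic $e^{i\theta}(1,1,1)/\sqrt3$ in $\mathbb C^3$. Here $w_j=\frac13$, $\sigma_j=0$, and $c=0$ on the torus of $SU(3)$. So $\Lambda=\mathbb Z^2$ is generated by two translations with $S=0$. The two $\gamma(z)$ are independent fermionic annihilation operators, and $a'=1$.

*${\cal Q}=8,12$.* Take $z=(v_1+ijv_2)/\sqrt2$ with $j=1$ or $3$, and $X=X(0,z,0)$. This generator rotates the planes $(e_1,v_1)$ and $(e_2,v_2)$ at speeds $1$ and $j$. Since $1+j$ is even, $e^{2\pi X}=1$ in the spin group. For a finite group $F\subset Spin(d)$ whose elements send $z$ to $\pm z$, set

$$
\Gamma_N=\langle e^{2\pi X/N}\rangle\rtimes F,\qquad R=N/2\pi . \tag{17}
$$

By (4), $\Lambda=\mathbb Zz\rtimes F$. The invariant pairs are those with $\psi$ and $\chi$ fixed by $F$ and $\gamma(z)\psi=0$.

Choose $F=\{1,(1,-1)\}\subset SU(2)\times SU(2)$, which acts as $\pm1$ on $W$ and fixes one Weyl spinor. Then $a=2$. On that Weyl spinor, $\gamma(z)$ is a nonzero $2\times2$ matrix with determinant proportional to $1-j^2$. Thus ${\cal Q}=12$ for $j=1$ and ${\cal Q}=8$ for $j=3$.

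For $j=1$, the group (17) is a dihedral subgroup of $SO(3)\subset SU(3)$. So an ${\cal N}=1$ orbifold with 8 supercharges has a limit with exactly 12. This is below the 16 that Penrose limits of smooth backgrounds always keep.

Twelve is the minimum for supersymmetric orbifolds. If $\Gamma_n\subset SU(3)$, it fixes a unit spinor $(\eta_1,\eta_2)\in{\bf 4}$, whose components have opposite $Spin(4)$ chirality. It also fixes the conjugate spinor in $\bar{\bf 4}$. In the variables $(\psi,\chi)$ these are

$$
(\eta_1,R\eta_2)\qquad\text{and}\qquad(\bar\eta_2,R\bar\eta_1).
$$

Their normalized limits are $\Lambda$-invariant. By symmetry, assume $|\eta_1|\ge|\eta_2|$. The second spinor then tends to a kinematical invariant with the chirality of $\eta_1$, so $a\ge2$. The first tends either to a kinematical invariant of the other chirality, giving $a=4$, or to an invariant with $\psi\ne0$, giving $a'\ge1$. In both cases ${\cal Q}\ge12$.

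The examples above with ${\cal Q}\ge12$ all have $\Gamma\subset SU(3)$. This establishes the first two rows of the table in the Introduction.

## 5 PP-wave limits of the eleven-dimensional orbifolds

### 5.1 The limits of $AdS_4\times S^7/\Gamma$

Here $r=4$. For $k=3,2,1$ the groups $V$ are those in the table of section 3.2 for $k=2,1,0$, and $K$ rotates one more plane. For $k=0$ there are two new families. One consists of the null direction and three translations (10) with $S\in{\cal S}_4$. The other consists of four translations (12) obeying (13).

An element of $Spin(6)=SU(4)$ that fixes three independent spinors is the identity, so $a=0,1,2$ or $4$. Then (15) and (16) give

$$
{\cal Q}\in\{0,4,8,12,16,20,24,32\}.
$$

Since ${\bf 8}_s={\bf 4}\oplus\bar{\bf 4}$ under the $Spin(6)$ acting on $S^5\subset S^7$, the examples of section 4 keep their values of ${\cal Q}$.

To obtain ${\cal Q}=4$, use (17) with $j=3$. Let $F=Z_2\times Z_2\subset SU(3)$ act on $W=\mathbb C^3$ by diagonal signs, with $v_1,v_2$ spanning the first complex line. Then $a=1$, and $a'=0$ because $z$ is not null.

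### 5.2 The limits of $AdS_7\times S^4/\Gamma$

Here $r=2$. For $k=1$, the group $V$ is either the null direction or one translation (12) along the axis of rotation. For $k=0$, it is spanned either by the null direction and any $z\in\mathbb C^3$, or by two translations (12) with arbitrary phases.

Since $Spin(3)=SU(2)$, we have $a=0$ or $2$, and

$$
{\cal Q}\in\{0,16,24,32\}.
$$

The group $\{\pm1\}$ and the examples of section 3.1 realize all four values, because those examples need only one fixed direction $f_0$.

The statement in [1] that $AdS_7\times S^4/Z_N$ has only the maximally supersymmetric limit is therefore correct at fixed $N$. For $N\propto R$, the same orbifolds also give the circles (6), with 24 or 16 supercharges.

## 6 Discussions

The limits found in [1, 5, 8] are members of a finite number of families, which we have described with necessary and sufficient conditions. For $S^5$ the freedom is large: any two commuting transverse translations can be compactified, with arbitrary twists by $(-1)^F$ and any allowed time dependence. The obstructions begin at three compact directions. There the translations must be of type I or II, and supersymmetry is lost.

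Our results have a definite scope. We considered groups acting on the sphere and geodesics with momentum along it. We treated $R$ as a continuous parameter and did not impose flux quantization. The lists of supercharges are exact for all finite groups. For groups that lie neither in a torus nor in $SU(2)$, however, the geometry is determined only up to a finite cover. For ${\cal S}_4$ we have the parametrization (11) but no simpler description.

We have not constructed the dual operators. The oscillating circles (6) seem the most interesting case, since they produce a time-dependent background, and at $\epsilon=0$ a null singularity, from the ordinary ${\cal N}=2$ quiver theory.

## Appendix

We show that every symmetric $2\times2$ matrix $S$ with $\|S\|\le1$ belongs to ${\cal S}_3$. We do so by constructing a suitable Cartan subalgebra of $so(6)$.

Write $S=S_1+iS_2$ with $S_1,S_2$ real, and $[S_1,S_2]=\tau\Omega$ with $\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Since ${\cal S}_3$ is closed, we may assume $\|S\|<1$ and $\tau\ne0$.

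Choose $z_1,z_2\in\mathbb C^4$ obeying (10). Because $\|S\|<1$, they form a basis together with their conjugates. Define $y^\alpha$ by $z_\beta\cdot y^\alpha=0$ and $\bar z_\beta\cdot y^\alpha=\delta^\alpha_\beta$. Inverting the Gram matrix gives

$$
(\bar y^\alpha\cdot y^\beta)=H=(1-\bar SS)^{-1},\qquad (y^\alpha\cdot y^\beta)=H'=-SH .
$$

For a real, totally symmetric tensor $C_{\alpha\beta\gamma}$, the rule $B_\alpha z_\beta=iC_{\alpha\beta\gamma}y^\gamma$ and its conjugate define $B_\alpha\in so(4)$. Put $X_\alpha=X(0,z_\alpha,B_\alpha)$. By (2),

$$
X_\alpha X_\beta e=X_\alpha z_\beta=-\delta_{\alpha\beta}\,e-S_{\alpha\beta}\,\bar e+iC_{\alpha\beta\gamma}y^\gamma .
$$

This is symmetric in $\alpha,\beta$, so $[X_1,X_2]$ annihilates $e$ and $\bar e$.

The commutator therefore vanishes if $(X_\alpha z_\gamma)\cdot(X_\beta z_\delta)$ and $\overline{(X_\alpha z_\gamma)}\cdot(X_\beta z_\delta)$ are symmetric in $\alpha,\beta$. In terms of the matrices $(C_\alpha)_{\beta\gamma}=C_{\alpha\beta\gamma}$, these conditions are

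$$
C_1H'C_2-C_2H'C_1=({\rm tr}\,S)\,\Omega,\qquad C_1HC_2-C_2HC_1=-\Omega-\bar S\Omega S . \tag{18}
$$

Both left sides depend on $C$ only through the symmetric matrix $\Theta$ with entries

$$
\Theta_{11}=C_{111}C_{122}-C_{112}^2,\qquad \Theta_{22}=C_{112}C_{222}-C_{122}^2,\qquad 2\Theta_{12}=C_{111}C_{222}-C_{112}C_{122}.
$$

Indeed, direct multiplication shows that for any symmetric matrix $E$,

$$
C_1EC_2-C_2EC_1={\rm tr}(E\Theta)\,\Omega,\qquad C_1\Omega C_2-C_2\Omega C_1=2\Theta . \tag{19}
$$

Let $E^\sharp={\rm tr}\,E-E$ denote the adjugate, and define

$$
D=\det(1-\bar SS)>0,\qquad {\cal K}=\frac{S_1\Omega S_2-S_2\Omega S_1}{2\tau}.
$$

The matrix ${\cal K}$ is real and symmetric. Cyclicity of the trace gives ${\rm tr}\,{\cal K}=1$ and ${\rm tr}(S_i^\sharp{\cal K})=0$. It follows that

$$
{\rm tr}(S{\cal K})={\rm tr}\,S,\qquad {\rm tr}\big((S_i^\sharp)^2{\cal K}\big)=-\det S_i .
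$$

We also have

$$
DH'=-S+(\det S)\,\bar S^\sharp,\qquad DH=1-(S_1^\sharp)^2-(S_2^\sharp)^2+i\tau\Omega,
$$

$$
\bar S\Omega S=(\det S_1+\det S_2)\,\Omega+2i\tau{\cal K}.
$$

Now set $\Theta=-D{\cal K}$. By (19), the left sides of (18) become

$$
({\rm tr}\,S)\,\Omega\qquad\text{and}\qquad-(1+\det S_1+\det S_2)\,\Omega-2i\tau{\cal K},
$$

which equal the right sides.

This $\Theta$ comes from a real $C$. Since ${\rm tr}\,{\cal K}=1$, we can rotate the basis $z_\alpha$ so that ${\cal K}$ is diagonal with ${\cal K}_{22}>0$. Then take

$$
C_{112}=C_{222}=0,\qquad C_{122}=\sqrt{D{\cal K}_{22}},\qquad C_{111}=-D{\cal K}_{11}/C_{122}.
$$

Thus $X_1$ and $X_2$ commute. The product $X_0=X_1X_2^2$ is then antisymmetric and commutes with both. It satisfies $\bar e\cdot X_0e=-iC_{122}$, so its $h$-component is nonzero. The three generators therefore span a Cartan subalgebra of $so(6)$.

As $R\to\infty$, the elements $X_\alpha/R$ converge to $(0,z_\alpha)$, and $-X_0/(R^2C_{122})$ converges to $(1,0)$. The limit (9) of this torus is three-dimensional. Hence it is of type I, with the prescribed matrix $S$.

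## References

[1] M. Alishahiha and M. M. Sheikh-Jabbari, *The pp-wave limits of orbifolded $AdS_5\times S^5$*, hep-th/0203018.

[2] D. Berenstein, J. Maldacena and H. Nastase, hep-th/0202021.

[3] M. Blau, J. Figueroa-O'Farrill and G. Papadopoulos, hep-th/0202111.

[4] N. Itzhaki, I. R. Klebanov and S. Mukhi, hep-th/0202153; N. Kim, A. Pankiewicz, S.-J. Rey and S. Theisen, hep-th/0203080; T. Takayanagi and S. Terashima, hep-th/0203093; E. Floratos and A. Kehagias, hep-th/0203134; K. Oh and R. Tatar, hep-th/0205067.

[5] S. Mukhi, M. Rangamani and E. Verlinde, hep-th/0204147; M. Alishahiha and M. M. Sheikh-Jabbari, hep-th/0204174.

[6] S. Komatsu, E. Lee and C. Patel, arXiv:2609.13386 and arXiv:2611.06999; Z. Du, arXiv:2609.24649.

[7] J. Michelson, *(Twisted) toroidal compactification of pp-waves*, hep-th/0203140.

[8] M. Bertolini, J. de Boer, T. Harmark, E. Imeroni and N. A. Obers, *Gauge theory description of compactified pp-waves*, hep-th/0209201.

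[9] M. R. Bridson, P. de la Harpe and V. Kleptsyn, arXiv:0711.3736; A. Leitner, arXiv:1406.4534.

[10] H. Liu, G. Moore and N. Seiberg, hep-th/0204168.

[11] Y. Cornulier, *On the Chabauty space of locally compact abelian groups*, Algebr. Geom. Topol. **11** (2011) 2007.

[12] C. W. Curtis and I. Reiner, *Representation Theory of Finite Groups and Associative Algebras*, Interscience (1962), §36.

[13] M. Hatsuda, K. Kamimura and M. Sakaguchi, hep-th/0202190 and hep-th/0204002.

[14] U. Gran, J. Gutowski and G. Papadopoulos, arXiv:0902.3642.
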